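\documentclass{amsart}
\usepackage{amssymb,amsfonts,mathrsfs,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{defns}[thm]{Definitions}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Zb}{\overline{\mathbb Z}_p}
\newcommand{\Qb}{\overline{\mathbb Q}_p}
\newcommand{\Fb}{\overline{\mathbb F}_p}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cS}{\mathscr S}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GSpin}{GSpin}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}

\title{Good reduction of hyperk\"ahler varieties up to isogeny}
\author{Claude}
\date{Autonomous unpublished manuscript}

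\begin{document}

\begin{abstract}
Fix a deformation type of hyperk\"ahler varieties with $b_2\geq7$. We prove a N\'eron--Ogg--Shafarevich criterion up to isogeny outside a finite set of primes that depends only on this type. If a non-supersingular variety over a $p$-adic field has a polarization of degree prime to $p$, then its second $\ell$-adic cohomology is potentially unramified exactly when it is isogenous to a variety with good reduction in the same polarized family. For a general residue disc, no isogeny is needed. The uniformity in the degree comes from finitely many families with a parabolic automorphism, which together carry every type of polarization. We obtain explicit ranges of primes for varieties of $\mathrm{K3}^{[n]}$-type and for Enriques surfaces.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The following notation is used throughout.
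$$\begin{array}{ll}
p,\ \ell & \mbox{distinct primes, with $p$ odd}\\
\Qb & \mbox{an algebraic closure of $\Q_p$, with a fixed isomorphism $\Qb\cong\CC$}\\
\Zb,\ \Fb & \mbox{its ring of integers and its residue field}\\
K & \mbox{a finite extension of $\Q_p$ in $\Qb$}\\
G_K,\ I_K & \mbox{the absolute Galois group of $K$ and its inertia subgroup}\\
H^2_\ell(X) & \mbox{the $G_K$-representation $H^2_{\mathrm{\acute et}}(X_{\Qb},\Q_\ell(1))$}
\end{array}$$

A hyperk\"ahler variety is a smooth projective, geometrically simply connected variety whose space of $2$-forms is spanned by a symplectic form. We write $(\,,)$ for its primitive integral Beauville--Bogomolov form, and put $q(x)=(x,x)$.

\begin{defns}
Let $X$ and $X'$ be hyperk\"ahler varieties over $K$.
\begin{itemize}
\item Given a polarization $L$, the pair $(X,L)$ has \emph{good reduction} if it extends to a smooth projective $\mathcal O_K$-scheme with a relatively ample line bundle. It has \emph{potential good reduction} if this holds over a finite extension of $K$.
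\item An \emph{isogeny} is a Hodge isometry $H^2(X_\CC,\Q)\to H^2(X'_\CC,\Q)$. It is \emph{prime to $p$} if it identifies the cohomology groups with coefficients in $\Z_{(p)}$.
\item $H^2_\ell(X)$ is \emph{potentially unramified} if $I_K$ acts through a finite quotient, and $X$ is \emph{supersingular} if $G_K$ does.
\end{itemize}
\end{defns}

If $X$ is supersingular and $p\nmid q(L)$, then $(X,L)$ has an Artin invariant $\sigma\leq(b_2-1)/2$. We recall it in Section \ref{shimura}.

\subsection{The good reduction problem}

An abelian variety has good reduction if and only if its first $\ell$-adic cohomology is unramified. For K3 surfaces, Matsumoto \cite{Mat15} and Liedtke--Matsumoto \cite{LM18} obtain an analogue after a finite extension, assuming a form of semistable reduction. Chiarellotto--Lazda--Liedtke \cite{CLL19} decide when the extension can be avoided. Zhao \cite{Zha25} extends their criterion to finite group actions and applies it to Enriques surfaces. All these arguments use the birational geometry of arithmetic threefolds, which is not available in higher dimension.

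Bragg and Yang \cite{BY23} found another route for K3 surfaces. They show that good reduction is preserved by prime-to-$p$ isogenies. They combine this with the Hecke orbit conjecture, since proved by D'Addezio and van Hoften \cite{DvH}, to treat K3 surfaces of degree prime to $p$.

Less is known in higher dimension. Yang \cite{Yan} constructs integral period morphisms for $\mathrm{K3}^{[n]}$-type. Fu--Huang--Li \cite{FHL26} study supersingular varieties of the known types through K3 and abelian surfaces. Tang--Zou \cite[Theorem 6.1.1]{TZ26} show that if $H^2_\ell(X)$ is potentially unramified, then so is the whole cohomology.

For an arbitrary deformation type there is no construction of varieties in characteristic $p$ other than spreading out. Each of the infinitely many polarized families then has its own finite set of bad primes, and a priori these sets could exhaust all primes. We show that one finite set suffices.

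\subsection{Main results}

Fix a deformation type $\mathsf D$ of complex hyperk\"ahler manifolds with $b_2\geq7$. Every known type satisfies this inequality. The next two theorems hold for an integer $N\geq1$ that depends only on $\mathsf D$.

\begin{thm}\label{main}
Let $(X,L)$ be a polarized hyperk\"ahler variety of type $\mathsf D$ over $K$, with $p\nmid Nq(L)$. If $X$ is supersingular, assume that $2\sigma\leq b_2-4$. Then the following are equivalent.
\begin{enumerate}
\item $H^2_\ell(X)$ is potentially unramified.
\item Over a finite extension of $K$, there is a pair $(X',L')$ with good reduction, deformation equivalent to $(X,L)$ as a polarized variety, and a prime-to-$p$ isogeny from $X$ to $X'$ that sends $L$ to $L'$.
\end{enumerate}
\end{thm}

Under condition (1), the period point of $(X,L)$ specializes to the special fibre of an orthogonal Shimura variety. If it specializes to a general point, then $X$ itself has potential good reduction.

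\begin{thm}\label{generic}
Let $M$ be a connected component of the complex moduli space of polarized varieties of type $\mathsf D$, with $p\nmid Nq(L)$. Let $\cS$ be the integral canonical model of its Shimura variety. There is an open subset $U\subset\cS_{\Fb}$, meeting every Newton stratum, such that each member of $M$ whose period point specializes into $U$ has potential good reduction.
\end{thm}

\begin{rem}
We do not prove that potential good reduction is invariant under prime-to-$p$ isogeny in dimension greater than two. Under its hypotheses, Theorem \ref{main} reduces the criterion for $X$ itself to this invariance. The theorem also leaves out the one or two largest Artin invariants, and $N$ is not explicit in general.
\end{rem}

The use of Hecke orbits follows \cite{BY23}. The new ingredient is Proposition \ref{families}. Up to isometry, all but finitely many polarizations lie on rays $u+kf$, where $f$ is isotropic and $(u,f)$ runs through a finite set. For each pair we construct a family with a parabolic automorphism fixing $f$. This automorphism extends to a smooth model at almost all primes. Wherever it extends, it forces $f$ to be nef on the special fibre. So a single spreading out makes infinitely many polarizations ample in characteristic $p$.

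\subsection{Applications of the main results}

The following statements are proved in Section \ref{applications}.

\subsubsection{Polarizations of arbitrary degree}

\begin{cor}\label{alltypes}
There are a number field $F\subset\CC$, an integer $N'\geq1$, and finitely many smooth projective $\mathcal O_F[1/N']$-schemes with the following property. Every polarized variety of type $\mathsf D$ is deformation equivalent to the complex fibre of one of them, equipped with a relatively ample line bundle.
\end{cor}

\begin{cor}\label{picard}
Let $p\nmid N$. Let $X/K$ be a non-supersingular variety of type $\mathsf D$ with geometric Picard number at least $3$. Then $H^2_\ell(X)$ is potentially unramified if and only if $X$ is isogenous to a variety of type $\mathsf D$ with a smooth projective model over $\Zb$.
\end{cor}

\subsubsection{Explicit primes}

\begin{thm}\label{hilbert}
Let $(X,L)$ be a non-supersingular polarized variety of $\mathrm{K3}^{[n]}$-type over $K$, with $n\geq2$, $p>2n+1$ and $p\nmid q(L)$. Then $H^2_\ell(X)$ is potentially unramified if and only if $X$ has a prime-to-$p$ isogeny to a variety of $\mathrm{K3}^{[n]}$-type with a smooth projective model over $\Zb$.
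\end{thm}

By Markman \cite{Mar24}, such an isogeny is induced by an algebraic cycle.

For an Enriques surface, good reduction of the K3 cover is only part of the criterion in \cite{Zha25}: the specialized involution must also act freely. This second obstruction disappears after an isogeny.

\begin{thm}\label{enriques}
Let $Y$ be an Enriques surface over $K$ whose K3 cover $X$ is not supersingular. Then $H^2_\ell(X)$ is potentially unramified if and only if $X$ is isogenous to the K3 cover of an Enriques surface with a smooth projective model over $\Zb$.
\end{thm}

\section{Preliminaries}

This section collects the results that we quote. Let $2n$ be the dimension of the manifolds of type $\mathsf D$, and let $\Lambda$ be their lattice $H^2(-,\Z(1))$, of signature $(3,b_2-3)$. The Fujiki constant $c_{\mathsf D}\in\Q_{>0}$ is defined by $\int\alpha^{2n}=c_{\mathsf D}\,q(\alpha)^n$.

\subsection{Marked moduli and K\"ahler cones}\label{torelli}

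For a non-degenerate subspace $V\subset\Lambda_\Q$, put
\[
\Omega_V=\{z\in\mathbb P(V_\CC):q(z)=0,\ (z,\bar z)>0\}.
\]
A marked manifold $(Y,\eta)$ has a period in $\Omega_{\Lambda_\Q}$. We use the following facts, from \cite{Ver13,Mar11} and, for (H3), from \cite{AV15,AV20}.
\begin{enumerate}
\item[(H1)] The moduli space of marked manifolds of type $\mathsf D$ has finitely many connected components $\mathfrak M_j$.
\item[(H2)] Two members of $\mathfrak M_j$ with the same period are isomorphic if their K\"ahler cones meet in $\Lambda_\R$.
\item[(H3)] There is a constant $\beta>0$ with the following property. For all $j$ and $z$, the K\"ahler cones of the members of $\mathfrak M_j$ with period $z$ are the chambers cut out in their common positive cone by a set of walls $\delta^\perp$, where $\delta\in\Lambda\cap z^\perp$ and $-\beta\leq q(\delta)<0$.
\end{enumerate}

Let $h\in\Lambda$ be primitive with $q(h)>0$, and let $D$ be one of the two components of $\Omega_{h^\perp}$. Write $J(h,D)$ for the set of $j$ such that $h$ lies in the positive cone of the members of $\mathfrak M_j$ with period in $D$.
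\begin{enumerate}
\item[(H4)] For $j\in J(h,D)$, the members of $\mathfrak M_j$ with period in $D$ on which $h$ is ample form a connected family.
\end{enumerate}

\subsection{Orthogonal Shimura varieties}\label{shimura}

Let $V\subset\Lambda_\Q$ have signature $(2,m)$, and let $\SO(V)$ act trivially on $V^\perp$. Let $\mathcal K_V\subset\SO(V)(\mathbb A_f)$ consist of the elements that preserve $\Lambda\otimes\widehat\Z$ and act trivially on $\Lambda/4\Lambda$. The Shimura variety $\Sh(V)$ over $\Q$ has complex points
\[
\SO(V)(\Q)\backslash\Omega_V\times\SO(V)(\mathbb A_f)/\mathcal K_V.
\]
The group $\Gamma_V=\SO(V)(\Q)\cap\mathcal K_V$ is a torsion-free subgroup of $O(\Lambda)$. The \emph{period point} of a marked manifold with period $z\in\Omega_V$ is $[z,1]$.

Call $V$ \emph{good at $p$} if $\Lambda$ and $V\cap\Lambda$ are self-dual at $p$. In this case, by \cite{Kis10,MP16}, we have the following.
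\begin{enumerate}
\item[(S1)] $\Sh(V)$ has a smooth canonical model $\cS(V)$ over $\Z_{(p)}$. The prime-to-$p$ Hecke correspondences extend to finite \'etale correspondences.
\item[(S2)] $\cS(V)$ carries an $\ell$-adic local system $\mathbf V_\ell$ and a vector bundle $\mathbf V_{\mathrm{dR}}$ with a perfect quadratic form and an isotropic line subbundle $\omega$. Its relative tangent bundle is $\Hom(\omega,\omega^\perp/\omega)$, via the Kodaira--Spencer map.
\item[(S3)] If $T\subset V$ are both good at $p$, then $\cS(T)\to\cS(V)$ is finite and unramified, and pulls $\omega$ back to $\omega$.
\end{enumerate}
For fixed $V$ and almost all $p$, these models and bundles are localizations of a single model of finite type over an open subset of $\operatorname{Spec}\Z$; see \cite{Lov17}.

The Shimura variety of $\GSpin(V)$ gives a finite \'etale cover of $\cS(V)$. It is finite over a Siegel moduli space and carries the Kuga--Satake abelian scheme. A point of $\cS(V)(\Fb)$ is \emph{supersingular} if its Kuga--Satake variety is. Such points exist, and they form the basic Newton stratum \cite{HP17,SZ22}.

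\begin{lem}\label{integral}
A point $y\in\Sh(V)(K)$ extends to $\cS(V)(\Zb)$ if and only if $\mathbf V_{\ell,y}$ is potentially unramified. Its reduction is then supersingular if and only if $G_K$ has finite image on $\mathbf V_{\ell,y}$.
\end{lem}
\begin{proof}
Enlarge $K$ and lift $y$ to the cover, with Kuga--Satake variety $A$. The Galois action on the Tate module of $A$ factors through $\GSpin(V)(\Q_\ell)$, and the kernel of $\GSpin(V)\to\SO(V)$ acts by scalars. Inertia acts quasi-unipotently. It therefore has finite image on the Tate module exactly when it has finite image on $\mathbf V_{\ell,y}$. The first claim follows from the N\'eron--Ogg--Shafarevich criterion and finiteness over the Siegel space. The second holds because an abelian variety over a finite field is supersingular exactly when a power of Frobenius is a scalar.
\end{proof}

We also need special endomorphisms \cite{MP16,HP17}. We normalize their quadratic form to agree in sign with $q$.
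\begin{enumerate}
\item[(S4)] At a supersingular point $x$, they form a negative definite $\Z_{(p)}$-lattice $E(x)$ of rank $m+2$, with discriminant group $(\Z/p)^{2\sigma}$. The integer $\sigma$ is the Artin invariant. The deformation locus of a self-dual sublattice of rank at most $m$ is formally smooth over $W(\Fb)$. On a lift to characteristic zero, the elements of this sublattice give $p$-integral Hodge classes.
\end{enumerate}
The Artin invariant of $(X,L)$ is that of the reduction of its period point.

\subsection{Period morphisms and Hecke orbits}

The next result builds on Andr\'e's work \cite{And96}. See also \cite[Section 5]{FLTZ}.

\begin{thm}[{\cite[Section 4.5]{Bin21}}]\label{period}
Let $B$ be a smooth geometrically connected variety over a field $F\subset\CC$. Let $\varphi:\mathcal X\to B$ be a polarized hyperk\"ahler family such that $R^2\varphi_*(\Z/4)(1)$ is constant. Choose a marking of one complex fibre, sending the polarization to $h$, and put $V=h^\perp$. Then the period map is a morphism $B\to\Sh(V)_F$ over $F$. It pulls back the local systems $\mathbf V_\ell$, with their level structure, to the primitive part of $R^2\varphi_*\Q_\ell(1)$.
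\end{thm}

Andr\'e also shows that isogenies are absolute Hodge classes. They are thus Galois equivariant after a finite extension. With smooth proper base change, this gives the implication from good reduction to potential unramifiedness in all our statements. From now on we only consider the other implication.

\begin{thm}[\cite{DvH,SZ22}]\label{hecke}
Let $V$ be good at $p$, with $\dim V\geq5$. The closure of the prime-to-$p$ Hecke orbit of a non-supersingular point of $\cS(V)(\Fb)$ contains the whole supersingular locus.
\end{thm}
\begin{proof}
It is enough to prove this on the $\GSpin$ cover, which is of Hodge type. By \cite[Theorem I]{DvH}, the orbit is dense in its central leaf. For these Shimura varieties, a non-basic Newton stratum is a single central leaf; see the orthogonal examples in \cite{SZ22}. The closure of a Newton stratum is the union of the strata below it \cite[Theorem A]{SZ22}, and so it contains the basic stratum.
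\end{proof}

\section{Admissible models and the period morphism}

We isolate conditions on a smooth model that make the period morphism \'etale for all its polarizations of degree prime to $p$. The argument is modelled on the cases of K3 surfaces \cite{MP15} and $\mathrm{K3}^{[n]}$-type \cite{Yan}.

\begin{defn}\label{admissible}
Let $T$ be good at $p$. Let $\cY$ be a smooth projective $\Zb$-scheme with special fibre $Y_0$, whose generic fibre $Y$ is a marked hyperk\"ahler variety with period $z\in\Omega_T$. Put $\lambda=H^0(\cY,\Omega^2)$. We call $\cY$ \emph{$T$-admissible} if the following hold.
\begin{enumerate}
\item A generator of $\lambda$ is non-degenerate on $Y_0$.
\item $H^1(Y_0,\mathcal O)=H^0(Y_0,\Omega^1)=0$ and $h^1(Y_0,\Omega^1)=b_2-2$.
\item $q$ is a perfect form on $H^1(\cY,\Omega^1)$.
\item The period point extends to $y\in\cS(T)(\Zb)$, and $\lambda=y^*\omega$ as lattices in the line $z\subset T_\CC$.
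\end{enumerate}
\end{defn}

By (2), the module $H^1(\cY,\Omega^1)$ is free and its formation commutes with base change. By (S3), a $T$-admissible model is $V$-admissible for every $V\supset T$ of signature $(2,m)$ that is good at $p$.

\begin{prop}\label{etale}
Assume that $c_{\mathsf D}$, $q(h)$ and the discriminant of $\Lambda$ are units at $p$. Put $V=h^\perp$. Let $\cY$ be $V$-admissible, and suppose that $h$ is the class of a relatively ample line bundle $L$. Then there are a finite unramified extension $W$ of $\Z_p$, a smooth polarized family over a smooth $W$-scheme $B$, and a point $b\in B(\Zb)$ with fibre $(\cY,L)$, such that the period map extends to an \'etale morphism
\[
\pi:B\to\cS(V)_W.
\]
\end{prop}
\begin{proof}
Put $m=b_2-3$ and $c=c_1(L)$, and let $s$ generate $\lambda$. Contraction with $s$ identifies the tangent bundle with $\Omega^1$. In particular, $Y_0$ has no nonzero vector fields. As $H^1(Y_0,\mathcal O)=0$, the pair $(Y_0,L)$ has a universal deformation. Its tangent space is
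\[
\{v\in H^1(Y_0,T_{Y_0}):\iota_vc=0\}.
\]
The class $s\,c^{2n-1}$ lies in $H^{2n-1}(\Omega^{2n+1})=0$. Contraction is a derivation, so every $v$ in this space satisfies
\[
(\iota_vs)\,c^{2n-1}=0.\tag{$*$}
\]
This is a nontrivial linear condition on $\iota_vs\in H^1(Y_0,\Omega^1)$, since $c^{2n}=c_{\mathsf D}q(h)^n$ is a unit. The tangent space therefore has dimension at most $m$.

Choose $W$ so that $\cY$ is defined over a totally ramified extension of $W$. By Artin algebraization and openness of versality \cite{Art74}, there is a versal polarized family over a $W$-scheme $B$ of finite type whose completion at a point $b_0$ is the universal deformation. The model $\cY$ gives a point $b$ lifting $b_0$. Polarized deformations in characteristic zero are unobstructed of dimension $m$. Hence the generic fibre of $B$ has dimension at least $m$ at $b$. Thus $\widehat{\mathcal O}_{B,b_0}$ is a quotient of $W[\![t_1,\dots,t_m]\!]$ of dimension at least $m+1$, and $B$ is smooth at $b_0$.

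Replace $B$ by a connected smooth \'etale neighbourhood of $b_0$ on which $R^2\varphi_*(\Z/4)(1)$ is constant, enlarging $W$ so that $b_0$ remains rational. The generic fibre is then geometrically connected, and Theorem \ref{period} gives a period morphism on it. By smooth proper base change, the tower of prime-to-$p$ level structures is finite \'etale at each stage over all of $B$. The extension property of the canonical model now gives $\pi:B\to\cS(V)_W$.

It remains to compute $d\pi$ at $b$. Let $A$ be the orthogonal complement of $c$ in $H^1(\cY,\Omega^1)$. It is self-dual of rank $m$. The Kodaira--Spencer map
\[
b^*T_{B/W}\to H^1(\cY,T_\cY)=\Hom(\lambda,H^1(\cY,\Omega^1))
\]
is injective over the residue field, so its image is a direct summand of rank $m$. On the generic fibre, $(*)$ and the Fujiki relation show that the image lies in $\Hom(\lambda,A)$. Hence it equals $\Hom(\lambda,A)$.

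Put $y=\pi(b)$. By (S2), the differential is a map of $\Zb$-lattices
\[
d\pi:\Hom(\lambda,A)\to\Hom(y^*\omega,y^*(\omega^\perp/\omega)).
\]
Over $\CC$, Griffiths' formula shows that it is induced by the marking. The marking identifies $\lambda$ with $y^*\omega$ by admissibility. It also gives an isometry between the quadratic spaces spanned by $A$ and $y^*(\omega^\perp/\omega)$. Both lattices are self-dual, so the determinant of this isometry in lattice bases is a unit. Thus $d\pi$ is an integral map with unit determinant. It follows that $\pi$ is \'etale at $b_0$, and we shrink $B$.
\end{proof}

\begin{lem}\label{moving}
Let $V$ be good at $p$, and let $\pi:B\to\cS(V)_W$ be \'etale. Let $y\in\cS(V)(\Zb)$. If the prime-to-$p$ Hecke orbit of the reduction of $y$ meets $\pi(B)$, then some prime-to-$p$ Hecke translate of $y$ lies in $\pi(B(\Zb))$.
\end{lem}
\begin{proof}
The ring $\Zb$ is strictly henselian. We can therefore lift first along the finite \'etale Hecke correspondence, and then along $\pi$.
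\end{proof}

Note that if $[z',1]$ is a prime-to-$p$ Hecke translate of $[z,1]$, then $z'=\gamma z$ for an element $\gamma\in\SO(V)(\Q)$ preserving $\Lambda\otimes\Z_{(p)}$. This element is a prime-to-$p$ isogeny, and it is the identity on $V^\perp$.

\section{Families that carry all polarizations}

\subsection{Reduction of positive vectors}

\begin{lem}\label{eichler}
There are finitely many pairs $(u,f)\in\Lambda_\Q\times\Lambda$, with $f$ primitive isotropic and $(u,f)>0$, such that every $h\in\Lambda$ with $q(h)>0$ is $O(\Lambda)$-conjugate to a positive multiple of $u+kf$, for one of these pairs and some $k\in\Z$.
\end{lem}
\begin{proof}
Since $b_2\geq7$, two applications of Meyer's theorem split two hyperbolic planes off $\Lambda_\Q$. So $\Lambda_\Q$ contains an even lattice $\Lambda'=H\oplus H\oplus\Lambda_0$ of full rank, where $H$ is the unimodular hyperbolic plane. Let $e,f'$ be the standard basis of one copy of $H$. Choose a representative $w_a\in\Lambda_0^\vee$ for each class $a$ in the discriminant group of $\Lambda'$.

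Let $h'$ be the primitive vector of $\Lambda'$ on the ray of $h$, and write $(h',\Lambda')=r\Z$ with $r>0$. The class $a$ of $h'/r$ has order $r$, and $q(h'/r)=q(w_a)+2k$ for some $k\in\Z$. The vector $r(e+w_a+kf')$ is primitive. It has the same square, divisibility and discriminant class as $h'$. By Eichler's criterion \cite[Proposition 3.3]{GHS09}, the two vectors are conjugate under $O(\Lambda')$.

The group $O(\Lambda)\cap O(\Lambda')$ has finite index in $O(\Lambda')$. Take the images of the pairs $(e+w_a,f')$ under a set of coset representatives. Finally, rescale each pair so that its second vector is primitive in $\Lambda$.
\end{proof}

\subsection{Parabolic automorphisms}

Fix one of these pairs $(u,f)$. The lattice $(f^\perp\cap\Lambda)/\Z f$ is indefinite, so it contains a primitive vector of square less than $-\beta$. Let $w\in\langle u,f\rangle_\Q^\perp$ represent this vector, and put
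\[
P=\Lambda\cap\langle u,f,w\rangle_\Q,\qquad T=P_\Q^\perp.
\]
Then $P$ has signature $(1,2)$, and $T$ has signature $(2,b_2-5)$. Choose $k_0\in\Z$ such that $q(u+k_0f)>\beta(u,f)^2$.

The following way of producing automorphisms from the bound in (H3) is due to Amerik and Verbitsky \cite{AV17}.

\begin{lem}\label{parabolic}
Let $z\in\Omega_T$ satisfy $\Lambda\cap z^\perp=P$. Let $\mathfrak M_j$ be a component whose positive cone at $z$ has $f$ in its closure. Then $\mathfrak M_j$ has a member $Y$ with period $z$ such that $u+k_0f$ is ample. Moreover, $Y$ has an automorphism, acting on $P$ by an isometry $g$, such that $g^i(u+k_0f)/i^2$ tends to a positive multiple of $f$.
\end{lem}
\begin{proof}
Consider the convex cone
\[
\mathcal H=\{x\in\Lambda_\R\cap z^\perp:(x,f)>0,\ q(x)>\beta(x,f)^2\}.
\]
Let $\delta^\perp$ be a wall. Every vector of $P\cap f^\perp$ has square zero or less than $-\beta$. So $(\delta,f)$ is a nonzero integer. Suppose that $x\in\delta^\perp\cap z^\perp$ has positive square. The complement of $\langle x,\delta\rangle$ in $\Lambda_\R\cap z^\perp$ is negative definite. Decomposing $f$, we obtain
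\[
0=q(f)\leq\frac{(x,f)^2}{q(x)}-\frac{(\delta,f)^2}{|q(\delta)|}\leq\frac{(x,f)^2}{q(x)}-\frac1\beta.
\]
Thus no wall meets $\mathcal H$. By (H3), there is a member $Y$ whose K\"ahler cone contains $\mathcal H$, and hence contains $u+k_0f$.

For $v\in\Q w$, the Eichler transvection
\[
g_v(x)=x+(x,f)v-(x,v)f-\tfrac12q(v)(x,f)f
\]
is an isometry that fixes $f$ and $T$. It therefore preserves $z$ and $\mathcal H$. We have $g_v^i=g_{iv}$. By (H1), we can choose $v\neq0$ so that $g=g_v$ preserves $\Lambda$ and $\mathfrak M_j$. By (H2), $g$ comes from an automorphism of $Y$. The last claim follows from the formula, since $q(v)<0$.
\end{proof}

\subsection{Spreading out}

\begin{prop}\label{families}
There is an integer $N$, depending only on $\mathsf D$, with the following property. Let $h\in\Lambda$ be primitive with $q(h)>0$, and let $D$ be a component of $\Omega_{h^\perp}$. Then there is a primitive sublattice $P\ni h$ of signature $(1,0)$ or $(1,2)$ such that, for $T=P_\Q^\perp$ and every $p\nmid N$:
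\begin{enumerate}
\item $c_{\mathsf D}$ is a unit at $p$, and $T$ is good at $p$.
\item Every prime-to-$p$ Hecke orbit in $\cS(T)(\Fb)$ contains the reduction of a point $[z,1]$, with $z\in\Omega_T\cap D$, of the following kind. For each $j\in J(h,D)$, some member of $\mathfrak M_j$ with period $z$ has a $T$-admissible model on which $h$ is relatively ample.
\end{enumerate}
\end{prop}
\begin{proof}
The statement is invariant under $O(\Lambda)$. For a given pair $(u,f)$, only finitely many $k<k_0$ satisfy $q(u+kf)>0$. By Lemma \ref{eichler}, we are therefore left with finitely many cases of the following two kinds.
\begin{enumerate}
\item[(a)] $h$ is a single vector. Put $P=\Z h$ and $h_0=h$.
\item[(b)] $h$ runs through the primitive vectors on the rays $u+kf$ with $k\geq k_0$. Take $P$ as above, and let $h_0$ be the primitive vector on the ray $u+k_0f$.
\end{enumerate}
It suffices to find an $N$ for each case and each of the two components of $\Omega_T$. Indeed, every $D$ contains one of these components.

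\emph{Step 1: the families.} In the given component, choose $z_0$ such that $[z_0,1]$ lies over a generic point of $\Sh(T)_{\overline\Q}$. Then $\Lambda\cap z_0^\perp=P$. Let $J$ be the set of $j$ for which $h_0$ is in the positive cone at $z_0$. It equals $J(h,D)$ for all the $h$ under consideration and $D\ni z_0$. For $j\in J$, choose $Y_j\in\mathfrak M_j$ with period $z_0$ and with $h_0$ ample. In case (a) this is possible by (H3), as there are no walls. In case (b) we use Lemma \ref{parabolic}, and also retain the automorphism.

The varieties $Y_j$, a basis of their line bundles, and the automorphisms are defined over a finitely generated extension of $\overline\Q$. They spread out to families $\cY_j\to C$ over one smooth connected $\overline\Q$-variety, on which $h_0$ is relatively ample. The point $[z_0,1]$ spreads out to a dominant morphism $\pi:C\to\Sh(T)_{\overline\Q}$. After passing to a finite \'etale cover of $C$, the monodromy of each family lies in $\Gamma_T$. Their period maps to $\Sh(T)$ are defined over $\overline\Q$, by Theorem \ref{period} and the finiteness of $\Sh(T)\to\Sh(h_0^\perp)$. They agree with $\pi$ at a geometric generic point, so they all equal $\pi$.

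For each $j$, the marking gives a horizontal isometry from $\pi^*\mathbf T_{\mathrm{dR}}$ to the orthogonal complement of $P$ in $H^2_{\mathrm{dR}}(\cY_j/C)$, a priori over $\CC$. It is algebraic because both connections are regular. The monodromy has finite index in $\Gamma_T$ and is Zariski dense in $\SO(T)$. So the isometry is unique up to sign, and it is defined over $\overline\Q$. In particular, so is the isomorphism
\[
\pi^*\omega\cong H^0(\cY_j,\Omega^2_{\cY_j/C}),\tag{$**$}
\]
where cohomology is taken relative to $C$. The form $q$ on relative Hodge cohomology is also defined over $\overline\Q$, because the Fujiki relation expresses it through cup products with $h_0$.

\emph{Step 2: Hecke translates.} The image of $\pi$ contains a nonempty open set. Every Hecke orbit in $\Sh(T)(\CC)$ is dense, by real approximation. By quasi-compactness, there are finitely many Hecke correspondences $R_1,\dots,R_t$ such that
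\[
\coprod_i C\times_{\Sh(T)}R_i\to\Sh(T)_{\overline\Q}
\]
is surjective.

\emph{Step 3: the choice of $N$.} Spread all of this out over $\mathcal O_F[1/N]$, for a number field $F\subset\CC$. For $N$ sufficiently divisible, (1) holds, and so do the following.
\begin{itemize}
\item $C$ is smooth, and $\pi$ extends to the integral model of $\Sh(T)$.
\item The families are smooth and projective, their line bundles and automorphisms extend, and $h_0$ is relatively ample.
\item Their Hodge cohomology is locally free and commutes with base change. The $2$-forms are non-degenerate, $q$ is perfect, and $(**)$ is an isomorphism.
\item The $R_i$ are prime to every $p\nmid N$, and the morphism in Step 2 remains surjective. The latter follows from Chevalley's theorem.
\end{itemize}
Only finitely many objects are involved, so $N$ does not depend on $h$.

Let $p\nmid N$. The inclusion $F\subset\CC\cong\Qb$ gives a map $\mathcal O_F[1/N]\to\Zb$. Every prime-to-$p$ Hecke orbit in $\cS(T)(\Fb)$ meets $\pi(C(\Fb))$. Lift a corresponding point of $C$ to $\Zb$, and transport the markings to it along a single path in $C(\CC)$. The resulting fibres of the $\cY_j$ are $T$-admissible, and they have a common period $z\in\Omega_T\cap D$.

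\emph{Step 4: ampleness.} There is nothing more to prove in case (a). In case (b), the automorphism acts on every geometric fibre of $\cY_j$, in every characteristic. Hence all the classes $g^i(h_0)$ are ample on that fibre. By Lemma \ref{parabolic}, $f$ is nef there. Therefore
\[
u+kf=(u+k_0f)+(k-k_0)f
\]
is ample on every fibre, for all $k\geq k_0$.
\end{proof}

\section{Proof of the main results}

Take $N$ as in Proposition \ref{families}. Both main theorems follow from the next statement.

\begin{thm}\label{refined}
Let $h\in\Lambda$ be primitive with $q(h)>0$, and assume that $p\nmid Nq(h)$. Put $V=h^\perp$, and let $D$ be a component of $\Omega_V$. There is an open subset $U\subset\cS(V)_{\Fb}$ with the following properties.
\begin{enumerate}
\item $U$ contains a supersingular point. It meets the prime-to-$p$ Hecke orbit of every non-supersingular point, and of every supersingular point with $2\sigma\leq b_2-4$.
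\item Let $y\in\cS(V)(\Zb)$ reduce into $U$, and let $j\in J(h,D)$. Then $y$ is the period point of a member of $\mathfrak M_j$, with period in $D$, that is polarized by $h$ and has potential good reduction.
\item Every marked variety polarized by $h$, with period in $D$ and period point reducing into $U$, has potential good reduction.
\end{enumerate}
\end{thm}
\begin{proof}
Let $P$ and $T\subset V$ be as in Proposition \ref{families}. Consider a prime-to-$p$ Hecke orbit in $\cS(T)(\Fb)$, together with the models provided by that proposition. Proposition \ref{etale} gives \'etale morphisms $B_j\to\cS(V)_W$ for $j\in J(h,D)$. Their distinguished points have the same image $[z,1]$, so they define a point $b$ of the fibre product of the $B_j$ over $\cS(V)_W$. Enlarge $W$ so that the reduction of $b$ is rational, and let $B$ be the connected component through $b$. Then $\pi:B\to\cS(V)_W$ is \'etale, $B_\CC$ is connected, and $B$ carries one polarized family for each $j$.

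Define $U$ to be the union of the open sets $\pi(B_{\Fb})$, taken over all the Hecke orbits in $\cS(T)(\Fb)$.

Let $b'\in B(\Zb)$, and choose a path from $b$ to $b'$ in $B(\CC)$. Transport the markings of all the families along it. Their periods all follow the unique lift to $D$ of the image of the path that starts at $z$. So the fibres at $b'$ have a common period $z'\in D$, and the $j$-th fibre lies in $\mathfrak M_j$. Since $\pi$ is \'etale, every $y$ reducing into $U$ has the form $\pi(b')$ for some $B$ and $b'$. This proves (2).

Now let $(X,\eta)$ be as in (3), with period point $\pi(b')$. After composing $\eta$ with an element of $\Gamma_V$, its period is $z'$. The class $h$ is still ample, so the new marked variety lies in $\mathfrak M_j$ for some $j\in J(h,D)$. By (H2), it is isomorphic as a polarized variety to the fibre of the $j$-th family at $b'$. This proves (3).

It remains to prove (1). By construction, $U$ meets the prime-to-$p$ Hecke orbit of every point in the image of $\cS(T)(\Fb)$. As $\cS(T)$ has supersingular points, so does $U$. Since $U$ is open, Theorem \ref{hecke} shows that it meets every non-supersingular orbit.

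Finally, let $x$ be supersingular with $2\sigma\leq b_2-4$. We show that a prime-to-$p$ Hecke translate of $x$ lies in the image of $\cS(T)$. The lattice $Q=(P\cap h^\perp)\otimes\Z_{(p)}$ is self-dual and negative definite, of rank at most $2$. By (S4), the lattice $E(x)$ has rank $b_2-1\geq6$, and $E(x)\otimes\Z_p$ has a self-dual summand of rank $b_2-1-2\sigma\geq3$. Hence $Q_\Q$ embeds in $E(x)_\Q$ by Hasse--Minkowski, and $Q\otimes\Z_p$ embeds in $E(x)\otimes\Z_p$. Weak approximation for $\SO(E(x)_\Q)$ now gives an isometric embedding $Q\subset E(x)$.

By (S4), $x$ has a lift $y\in\cS(V)(\Zb)$ on which this copy of $Q$ consists of Hodge classes. Write $y=[z_1,a]$ with $a$ prime to $p$. Then $z_1^\perp\cap V\cap(\Lambda\otimes\Z_{(p)})$ contains a copy of $Q$. By Witt's theorem over $\Z_{(p)}$, a $p$-integral element $\gamma\in\SO(V)(\Q)$ maps this copy onto $Q$. Thus $\gamma z_1\in\Omega_T$. The point $[\gamma z_1,1]$ is a prime-to-$p$ Hecke translate of $y$, so it extends over $\Zb$. By the finiteness in (S3), it comes from $\cS(T)(\Zb)$. Its reduction is the required translate of $x$.
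\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{generic}]
After a finite extension, we may assume that $L$ is primitive. Choose a marking of $X_\CC$. Let $h$ be the class of $L$, let $D$ contain the period, and let $\mathfrak M_j$ contain the marked variety. Parallel transport gives a marking with the same $h$ and $D$ on every member of the component $M$ of $(X,L)$. So Theorem \ref{generic} follows from parts (1) and (3) of Theorem \ref{refined}.

Assume that $H^2_\ell(X)$ is potentially unramified. By Theorem \ref{period} and Lemma \ref{integral}, the period point $y$ of $(X,L)$ extends over $\Zb$. Its reduction is supersingular exactly when $X$ is. By Theorem \ref{refined}(1) and (S1), a prime-to-$p$ Hecke translate $y'$ of $y$ reduces into $U$. By Theorem \ref{refined}(2), $y'$ is the period point of a pair $(X',L')$ in $\mathfrak M_j$ with potential good reduction and period in $D$. The two pairs are deformation equivalent by (H4). The observation after Lemma \ref{moving} gives a prime-to-$p$ isogeny that sends $L$ to $L'$.
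\end{proof}

\section{Applications}\label{applications}

\subsection{Polarizations of arbitrary degree}

\begin{proof}[Proof of Corollary \ref{alltypes}]
The proof of Proposition \ref{families} uses finitely many bases $C$. Choose a $\overline\Q$-point on each. These points extend over $\mathcal O_F[1/N']$ for a suitable number field $F$ and a multiple $N'$ of $N$. Take the fibres of the families $\cY_j$ over them. Step 4 of that proof places no condition on $q(h)$. By (H4), these fibres represent every polarized deformation class.
\end{proof}

\begin{proof}[Proof of Corollary \ref{picard}]
A non-degenerate quadratic space of dimension at least $3$ over $\Q_p$ represents a number of even valuation. By weak approximation, $X_{\Qb}$ has an ample class $h$ with $q(h)=p^{2a}d$ and $p\nmid d$. The space $\Lambda_\Q$ and the lattice $\Lambda\otimes\Z_p$ both represent $d$, so $\Lambda\otimes\Z_{(p)}$ does too. By Witt's theorem, an isometry $\gamma$ of $\Lambda_\Q$ therefore sends $\Q h$ to $\Q h_1$, where $h_1$ is primitive and $p\nmid q(h_1)$.

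Let $z$ be the period of $X$. The point $[\gamma z,1]\in\Sh(h_1^\perp)$ is related to the period point of $X$ by a change of level on the generic fibre. Their $\ell$-adic representations thus agree on an open subgroup of $G_K$. By Lemma \ref{integral}, $[\gamma z,1]$ has non-supersingular reduction. Now apply parts (1) and (2) of Theorem \ref{refined} to $h_1$.
\end{proof}

\subsection{Explicit primes}

In the last two proofs, an explicit supersingular variety replaces Proposition \ref{families}.

\begin{proof}[Proof of Theorem \ref{hilbert}]
Here $c_{\mathsf D}=1\cdot3\cdots(2n-1)$, and $\Lambda$ has discriminant $\pm(2n-2)$. Both are units at $p$.

Let $S_0$ be the supersingular K3 surface of Artin invariant $1$. Choose a primitive sublattice $P_0\subset\Pic(S_0)$ of rank $4$ that is self-dual at $p$ and contains an ample class. Its Chern classes are independent in $H^1(S_0,\Omega^1)$. So $(S_0,P_0)$ lifts to a projective K3 surface $S$ over a finite unramified extension $W$ of $\Z_p$. Put $\cY=S^{[n]}$, $P=P_0\oplus\Z\delta$ and $T=P_\Q^\perp$, where $2\delta$ is the class of the exceptional divisor.

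We check that $\cY$ is $T$-admissible. As $p>2n+1$, its special fibre is an excellent reduction in the sense of \cite[Sections 2.1 and 5]{Yan}. It therefore has the Hodge numbers of the generic fibre, and $q$ is perfect on $H^2_{\mathrm{dR}}(\cY/W)$ and on its associated graded module. This gives conditions (2) and (3). By the Fujiki relation, a generator $s$ of $\lambda$ has $s^n\neq0$ on the special fibre. The canonical bundle is trivial, so (1) holds. The universal subscheme induces an isometric embedding $H^2_{\mathrm{dR}}(S/W)\to H^2_{\mathrm{dR}}(\cY/W)$. It is split because its source is self-dual, so it identifies $H^0(S,\Omega^2)$ with $\lambda$. Condition (4) now follows from (S3) and the integral de Rham comparison for K3 surfaces \cite[Section 5]{MP15}.

The lattice $P$ is indefinite of rank $5$ and self-dual at $p$. It represents $q(L)$ over $\Q$ and over $\Z_p$. By weak approximation on the quadric $q=q(L)$, there is a class $h'\in P\otimes\Z_{(p)}$ with $q(h')=q(L)$ that is ample on $\cY$. By Witt's theorem, an isometry of $\Lambda\otimes\Z_{(p)}$ sends the class of $L$ to $h'$. As in the previous proof, it carries the period of $X$ to a point $y\in\cS(h'^\perp)(\Zb)$ with non-supersingular reduction.

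Apply Proposition \ref{etale} to $\cY$ and the primitive vector on the ray of $h'$. The image of the resulting \'etale morphism contains a supersingular point, by Lemma \ref{integral}. Theorem \ref{hecke} and Lemma \ref{moving} give the required isogeny.
\end{proof}

\begin{proof}[Proof of Theorem \ref{enriques}]
Let $\Lambda$ be the K3 lattice. The classes pulled back from an Enriques surface form a primitive sublattice $P\cong H(2)\oplus E_8(-2)$, which is unique up to $O(\Lambda)$. Its complement $T$ has signature $(2,10)$ and is good at $p$. By Lemma \ref{integral}, $X$ gives a point $y\in\cS(T)(\Zb)$ with non-supersingular reduction.

Let $E$ be a supersingular elliptic curve, and let $a\in E$ have order $2$. The map $(x_1,x_2)\mapsto(x_1+a,-x_2+a)$ induces a free involution on the Kummer surface $X_0$ of $E\times E$. Let $Y_0$ be the Enriques quotient. Since $p$ is odd, the deformation space of $Y_0$ is smooth of relative dimension $10$, and all line bundles extend over it. Algebraize it to a smooth $W$-scheme $B$, and polarize the family of K3 covers by a class $h\in P$ with $p\nmid q(h)$.

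After passing to an \'etale neighbourhood, we obtain a period morphism $B\to\cS(h^\perp)_W$. It is unramified, because $H^1(Y_0,T_{Y_0})$ injects into $H^1(X_0,T_{X_0})$ and the period morphism of K3 surfaces is \'etale \cite{MP15}. Over $\CC$ it factors through $\Sh(T)$. So an irreducible component $B'$ of $B\times_{\cS(h^\perp)}\cS(T)$, with its reduced structure, dominates $B$. By (S3), $B'$ is unramified over the normal scheme $B$, hence \'etale over it.

The morphism $B'\to\cS(T)_W$ is an unramified morphism between smooth $W$-schemes of the same dimension. It is therefore \'etale, and its image contains a supersingular point. By Theorem \ref{hecke} and Lemma \ref{moving}, a Hecke translate of $y$ comes from $B'(\Zb)$. The corresponding Enriques surface has a smooth projective model, and its K3 cover is isogenous to $X$.
\end{proof}

\end{document}
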